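\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Cop}{Cop}
\DeclareMathOperator{\dist}{dist}

\title{Realizing compact spaces as universal minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which compact metrizable spaces occur as universal minimal flows. Let $X$ be such a space with a one-point connected component. We prove that $X\times 2^\N$ is the universal minimal flow of a Polish group if and only if its homeomorphism group acts minimally. For infinite $X$, we prove that $X$ itself is an extremely proximal universal minimal flow if and only if every non-empty open subset of $X$ contains a clopen copy of $X$. We also prove that every continuum is a connected component of a metrizable universal minimal flow. In particular, these flows need not be homogeneous spaces.
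\end{abstract}
\maketitle

\section{Introduction}

A \textbf{flow} of a topological group $G$ is a continuous action of $G$ on a non-empty compact Hausdorff space. It is \textbf{minimal} if it has no proper subflow. Among the minimal flows of $G$ there is one, unique up to isomorphism, that maps equivariantly onto all the others. This is the \textbf{universal minimal flow} $\mathcal{M}(G)$. When it is a single point, $G$ is called \textbf{extremely amenable}. We refer to \cite{auslander,pestov_book} for the general theory.

Much recent work concerns $\mathcal{M}(G)$ for homeomorphism groups of \textbf{continua}, that is, of compact connected metrizable spaces. The flow is metrizable for the circle \cite{pestov}, the Lelek fan \cite{bk_lelek} and many dendrites \cite{kwiatkowska}. It is not metrizable for closed manifolds of dimension at least two \cite{gtz}, the Menger curve \cite{bcv}, or pseudo-solenoids \cite{iyer,boronski_kwiatkowska}. A group is \textbf{non-archimedean} if its open subgroups form a neighborhood basis at the identity. Iyer \cite{iyer} extended the Kechris--Pestov--Todorcevic correspondence \cite{kpt} from such groups to their closures in homeomorphism groups, replacing the Ramsey property by an approximate one. The universal minimal flow of a non-archimedean group is always zero-dimensional. So any connectedness in the universal minimal flow of the closure is created by the passage to the uniform topology.

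This paper asks what can be created in this way: \emph{which compact metrizable spaces are universal minimal flows?} The examples known to us are the compact metrizable groups, the Hilbert cube \cite{bllm}, and their products. All of them are homogeneous spaces. Minimal flows in general are far more varied. Already Floyd \cite{floyd} found a minimal homeomorphism of a plane compactum some of whose components are points and others arcs.

If $X$ is a universal minimal flow, then $\Homeo(X)$ acts minimally on $X$. Our first theorem says that, for spaces with a one-point component and up to a factor of the Cantor set, there is no other restriction.

\begin{thm}\label{thm_stable}
Let $X$ be a compact metrizable space with a one-point component. Then $X\times 2^\N$ is homeomorphic to the universal minimal flow of a Polish group if and only if $\Homeo(X\times 2^\N)$ acts minimally. In particular, this holds whenever $X$ is the phase space of a minimal flow.
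\end{thm}

We deduce it from a characterization that does not involve the Cantor factor. Call an action on an infinite compact space \textbf{extremely proximal} if every proper closed set can be moved into every non-empty open set. Such an action is minimal.

\begin{thm}\label{thm_exact}
For an infinite compact metrizable space $X$ with a one-point component, the following are equivalent:
\begin{enumerate}
\item there is a Polish group $G$ such that $\mathcal{M}(G)$ is extremely proximal and homeomorphic to $X$;
\item the action of $\Homeo(X)$ on $X$ is extremely proximal;
\item every non-empty open subset of $X$ contains a clopen subset of $X$ homeomorphic to $X$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section \ref{sec_main}. For example, the Fra\"iss\'e fence of Basso and Camerlo \cite{basso_camerlo} has a dense set of one-point components and is homeomorphic to each of its non-empty clopen subsets. It is therefore a universal minimal flow.

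Our construction also gives full control over the non-degenerate components.

\begin{thm}\label{thm_components}
For every continuum $Y$ there is a Polish group $G$ such that $\mathcal{M}(G)$ is metrizable, infinitely many of its components are homeomorphic to $Y$, and all its other components are points. In particular, a metrizable universal minimal flow need not be a homogeneous space.
\end{thm}

This is proved in Section \ref{sec_components}. There we also show that the generic component of a metrizable universal minimal flow is itself a universal minimal flow, and deduce that Theorem \ref{thm_stable} fails without the one-point component. Our results do not decide which \emph{connected} spaces are universal minimal flows; in particular they do not address Uspenskij's question about the pseudo-arc \cite{uspenskij}. We also do not know whether the factor $2^\N$ can be omitted from Theorem \ref{thm_stable}.

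Here is the plan of the proof. Fix a compact metrizable space $Z$. In Section \ref{sec_local} we build an extremely amenable group acting on a compactification of a countable set. The remainder contains $Z$, and nearby points of the countable set are related by uniformly small group elements. This is the main new step. In Section \ref{sec_tree} we use this group as the local action of a kaleidoscopic group in the sense of Duchesne, Monod and Wesolek \cite{dmw}. The Ramsey theorem we need there is due to Basso and Tsankov \cite{basso_tsankov} when the local group is a closed permutation group. Ours carries a finer topology, so we include a proof, which is an induction of the same kind as theirs. Section \ref{sec_flow} constructs a flow $X_Z$ of the kaleidoscopic group, and shows that it is the universal minimal flow of the closure of that group in $\Homeo(X_Z)$. Finally, Section \ref{sec_main} shows that every space as in Theorem \ref{thm_exact}(3) is homeomorphic to some $X_Z$.

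\subsection{Notation}
We write $[k]=\{1,\dots,k\}$ and $\dist$ for the metric of the space under discussion. If $g$ acts on a compact metric space, then $\|g\|=\sup_x\dist(gx,x)$. The group $\Homeo(X)$ has the topology of uniform convergence. A sequence of sets is \textbf{null} if their diameters tend to $0$. We often use that every component of a compact metric space has a neighborhood basis of clopen sets.

\section{Topological dynamics}\label{sec_dyn}

\subsection{Extremely amenable groups}
A group is extremely amenable exactly when each of its flows has a fixed point.

\begin{prop}\label{prop_closure}
Let $K$ be a topological group.
\begin{enumerate}
\item If $K$ is extremely amenable, then so is every open subgroup of $K$.
\item If $K$ is a directed union of extremely amenable subgroups, then $K$ is extremely amenable.
\item If $K=NL$ with $N,L$ extremely amenable subgroups and $N$ normal, then $K$ is extremely amenable.
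\end{enumerate}
\end{prop}

The first item is \cite[Lemma 13]{bpt}. The other two follow by considering fixed point sets.

Let $K$ act on a set $S$. We call $S$ \textbf{Ramsey} if for every coloring $\chi:S\to[k]$ and every finite $S_0\subseteq S$ there is $h\in K$ such that $\chi$ is constant on $hS_0$. Equivalently, the closure of $K\chi$ in $[k]^S$ always contains a constant coloring. The next lemma is from \cite[Section 4]{kpt}.

\begin{lem}\label{lem_kpt}
If $K$ is extremely amenable, then every transitive $K$-set with open stabilizers is Ramsey. Conversely, if $K$ has a neighborhood basis at the identity of open subgroups $U$ with $K/U$ Ramsey, then $K$ is extremely amenable.
\end{lem}

\begin{proof}
For the first statement, $[k]^S$ is a flow whose fixed points are the constants. For the second, let $W$ be a flow, $w\in W$, $\varphi:W\to\mathbb{R}^n$ continuous, $F\subseteq K$ finite with $1\in F$, and $\eps>0$. Choose $U$ that changes $\varphi$ by less than $\eps$. Pick a representative $h$ of each coset $hU$, and color the coset by the piece containing $\varphi(h^{-1}w)$ in a finite partition of $\varphi(W)$ into sets of diameter less than $\eps$. Some $hF^{-1}U/U$ is monochromatic. Then $z=h^{-1}w$ satisfies $|\varphi(gz)-\varphi(z)|<3\eps$ for all $g\in F$. Compactness gives a fixed point.
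\end{proof}

\subsection{Recognizing a universal minimal flow}
The following is a form of a standard argument of Pestov, see \cite{pestov_book}.

\begin{lem}\label{lem_criterion}
Let $X$ be a minimal compact metric $G$-flow, and let $x_0\in X$ have extremely amenable stabilizer. Assume:
\begin{enumerate}
\item[\textup{(E)}] for every $\eps>0$ there is $\delta>0$ such that, whenever $x,x'\in Gx_0$ and $\dist(x,x')<\delta$, some $g\in G$ satisfies $gx=x'$ and $\|g\|<\eps$.
\end{enumerate}
Let $\overline G$ be the closure of the image of $G$ in $\Homeo(X)$. Then $\overline G$ is Polish and $X=\mathcal{M}(\overline G)$.
\end{lem}

\begin{proof}
The group $\overline G$ is closed in the Polish group $\Homeo(X)$. Let $W$ be a $\overline G$-flow. It is also a $G$-flow, so some $w\in W$ is fixed by the stabilizer of $x_0$. Elements of $\overline G$ with small $\|g\|$ move the points of $W$ uniformly little. Hence, by (E), the map $gx_0\mapsto gw$ is uniformly continuous on $Gx_0$. It extends to a continuous map $X\to W$, which is equivariant for $G$ and so for $\overline G$. A minimal flow that maps into every flow is the universal one.
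\end{proof}

\section{The local group}\label{sec_local}

Fix a non-empty compact metric space $Z$. This section proves the following.

\begin{prop}\label{prop_local}
There are a compact metric space $\Dh$, a countably infinite dense set $D\subseteq\Dh$ of isolated points, and a non-archimedean group $\Gamma$ acting continuously on $\Dh$ and preserving $D$, with these properties.
\begin{enumerate}[\textup{(L\arabic*)}]
\item $\Gamma$ is extremely amenable, is transitive on $D$, and has finitely many orbits on $D^3$.
\item For every $\eps>0$ there is $\delta>0$ such that, whenever $d,d'\in D$ and $\dist(d,d')<\delta$, some $\gamma\in\Gamma$ satisfies $\gamma d=d'$ and $\|\gamma\|<\eps$.
\item There is a continuous map $\theta$ from $\Dh$ onto a zero-dimensional compact space such that one fiber $Z_\infty$ is homeomorphic to $Z$ and disjoint from $D$, and all other fibers are points.
\item For all $d_1,d_2\in D$, the triples $(d_1,d_2,d)$ with $d\in D$ sufficiently close to $Z_\infty$ lie in a single $\Gamma$-orbit.
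\end{enumerate}
\end{prop}

\subsection{The ordered Boolean algebra}
Let $\mathbb{B}$ be the algebra of clopen subsets of $2^\N$. A linear order on the atoms of a finite Boolean algebra induces the antilexicographic order on the algebra. By \cite[Section 6]{kpt}, these finite ordered algebras form a Fra\"iss\'e class with limit of the form $(\mathbb{B},\prec)$, and $\Aut(\mathbb{B},\prec)$ is extremely amenable. The latter is a consequence of the Graham--Rothschild theorem. We regard automorphisms as homeomorphisms of $2^\N$, and use three properties of the limit.
\begin{enumerate}[(B\arabic*)]
\item For disjoint non-empty $a,b,b'\in\mathbb{B}$, we have $b\cup b'\prec a$ if and only if $b\prec a$ and $b'\prec a$.
\item If $a_1\prec\dots\prec a_n$ and $b_1\prec\dots\prec b_n$ are partitions of $2^\N$ into non-empty clopen sets, then some automorphism sends each $a_i$ to $b_i$.
\item In such a partition, any piece $a$ can be split into two, one taking the place of $a$ in the order and the other taking any prescribed lower place.
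\end{enumerate}

Fix a partition $a_0\prec C$ of $2^\N$ into two non-empty clopen sets, and let $\Lambda$ be the stabilizer of $a_0$ in $\Aut(\mathbb{B},\prec)$. It is an open subgroup, so it is extremely amenable. Call a clopen set $a\subseteq C$ \textbf{light} if it is empty or $a\prec a_0$, and \textbf{heavy} otherwise. By (B1) the light sets form an ideal, and it does not contain $C$. Let $C_\infty$ be the set of points of $C$ that lie in no light set. By compactness, a clopen subset of $C$ meets $C_\infty$ if and only if it is heavy. By (B3) every heavy set splits into two heavy sets, so $C_\infty$ is a Cantor set. Choose a retraction $C\to C_\infty$ and a continuous surjection $C_\infty\to Z$, and let
\[\ell:C\to Z\]
be their composition.

Let $a\in\mathbb{B}$ be non-empty. By (B1), the largest pieces of finer and finer clopen partitions of $a$ are nested. They shrink to a point $p(a)\in a$. If $p(a)\in b\subseteq a$ with $b$ clopen, then $p(b)=p(a)$. Also $p(\lambda a)=\lambda p(a)$ for every automorphism $\lambda$. Put
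\[E=\{p(a) : a \text{ is light and non-empty}\}.\]
This set is countable, and it is dense in $C$ by (B3). By (B2), $\Lambda$ is transitive on the non-empty light sets and hence on $E$. The stabilizer of $p(a)$ contains that of $a$, so it is open. By (B2) again, every open subgroup of $\Lambda$ has finitely many orbits on $\mathbb{B}^k$, and hence on $E^k$, for each $k$.

The point of using $E$ is that its elements lie in light sets, and moving a light set does not disturb the order of heavy sets.

\begin{lem}\label{lem_flex}
If $e,e'\in E$ and $\dist(\ell e,\ell e')<\eta$, then there is $\lambda\in\Lambda$ with $\lambda e=e'$ and $\dist(\ell\lambda y,\ell y)<3\eta$ for all $y\in C$.
\end{lem}

\begin{proof}
Pull back a fine clopen partition of $C_\infty$ by the retraction. This gives a partition of $C$ into heavy sets $b_1,\dots,b_n$ whose images under $\ell$ have diameter less than $\eta$. Say $e\in b_i$ and $e'\in b_j$. Choose light sets $s\subseteq b_i$ and $s'\subseteq b_j$ with $p(s)=e$ and $p(s')=e'$. The partitions
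\[s,\ a_0,\ b_1\setminus s,\ \dots,\ b_n\setminus s
\qquad\text{and}\qquad
s',\ a_0,\ b_1\setminus s',\ \dots,\ b_n\setminus s'\]
are ordered in the same way. Indeed, in each of them the light set comes first and $a_0$ second, and by (B1) the remaining sets are ordered as $b_1,\dots,b_n$ are. By (B2), some $\lambda\in\Lambda$ sends the first list to the second. Then $\lambda e=p(s')=e'$. A point of $b_k\setminus s$ stays in $b_k$, and a point of $s$ goes from $b_i$ to $b_j$. In both cases its image under $\ell$ moves by less than $3\eta$.
\end{proof}

Fix a neighborhood basis $\Lambda_0\supseteq\Lambda_1\supseteq\cdots$ of open subgroups of $\Lambda$. Since $\ell$ is uniformly continuous, for every $\eta>0$ all elements of $\Lambda_n$ change $\ell$ by less than $\eta$ once $n$ is large.

\subsection{The group $\Gamma$}
Let $D=\Q\times E$, and call the sets $\{q\}\times E$ \textbf{columns}. Let $\Gamma$ be the restricted wreath product of $\Lambda$ with $\Aut(\Q,<)$. Its elements are the pairs $\gamma=(\sigma,(\lambda_q)_{q\in\Q})$ with $\sigma\in\Aut(\Q,<)$, $\lambda_q\in\Lambda$, and $\lambda_q=1$ outside a finite set $F_\gamma$. It acts on $D$ by
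\[\gamma(q,e)=(\sigma q,\lambda_qe).\]
For finite $F\subseteq\Q$ and $n\in\N$, put
\[\Gamma(F,n)=\{\gamma : \sigma|_F=\mathrm{id}\text{ and }\lambda_q\in\Lambda_n\text{ for all }q\in\Q\}.\]
For large $m$, the conjugate $\gamma\Gamma(F,n)\gamma^{-1}$ contains $\Gamma(\sigma(F\cup F_\gamma),m)$. So these subgroups form a basis at the identity for a group topology.

The normal subgroup $\{\sigma=\mathrm{id}\}$ is the directed union of the finite powers $\Lambda^F$, each with its product topology. The subgroup on which all $\lambda_q=1$ is $\Aut(\Q,<)$ with its usual topology, and it is extremely amenable by \cite{pestov}. By Proposition \ref{prop_closure}, $\Gamma$ is extremely amenable. The orbit of a tuple in $D$ is determined by the order type of its first coordinates and the $\Lambda$-orbit of its part in each column. This proves (L1).

\subsection{The compactification}
A \textbf{block} is a set $\{q\}\times O$ or $(-\infty,q)\times O$, where $q\in\Q$ and $O\subseteq E$ is an orbit of some $\Lambda_m$. An \textbf{$(F,n)$-block} is one with $q\in F$ and $m\le n$; there are finitely many of these. Let $\mathcal{B}$ be the countable set of all blocks, and extend the notation by $\ell(q,e)=\ell(e)$. Identify $D$ with its image under
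\[d\mapsto\big((1_B(d))_{B\in\mathcal{B}},\ \ell(d)\big)\in\{0,1\}^{\mathcal{B}}\times Z,\]
and let $\Dh$ be the closure of $D$. Every singleton of $D$ is a block, so the points of $D$ are isolated in $\Dh$.

The restrictions to $D$ of continuous real functions on $\Dh$ form the closed algebra generated by the indicators of blocks and the functions $f\circ\ell$ with $f\in C(Z)$. We check that this algebra is $\Gamma$-invariant. A translate $\lambda O$ of a $\Lambda_n$-orbit is a finite union of $\Lambda_m$-orbits for large $m$. Hence the image of a block under $\gamma$ is a Boolean combination of blocks. The function $f\circ\ell\circ\gamma-f\circ\ell$ is supported on finitely many columns, and on each of them it is a uniform limit of linear combinations of indicators of blocks. So every $\gamma$ extends to a homeomorphism of $\Dh$. The group $\Gamma(F,n)$ preserves each $(F,n)$-block, and it changes $\ell$ little when $n$ is large. Therefore the action of $\Gamma$ on $\Dh$ is continuous.

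\begin{proof}[Proof of Proposition \ref{prop_local}]
It remains to verify (L2)--(L4).

(L2) Choose $F\neq\emptyset$, $n$ and $\eta$ such that $\|\gamma\|<\eps$ whenever $\gamma$ preserves each $(F,n)$-block and changes $\ell$ by at most $3\eta$. Increase $n$ so that $\Lambda_n$ changes $\ell$ by less than $\eta$. If $d=(q,e)$ and $d'=(q',e')$ are close enough, then they lie in the same $(F,n)$-blocks and $\dist(\ell e,\ell e')<\eta$.

Suppose $q\le\max F$. Then $e'\in\Lambda_ne$, and $q,q'$ have the same position relative to $F$. So some element of $\Gamma(F,n)$ sends $d$ to $d'$. Otherwise $q,q'>\max F$. Take $\sigma$ equal to the identity on $(-\infty,\max F]$ with $\sigma q=q'$, take $\lambda_q$ from Lemma \ref{lem_flex}, and let all other $\lambda_r$ be $1$. The resulting $\gamma$ sends $d$ to $d'$, preserves each $(F,n)$-block, and changes $\ell$ by at most $3\eta$.

(L3) Let $\theta$ be the projection of $\Dh$ to $\{0,1\}^{\mathcal{B}}$. As $q\to+\infty$, the point $(q,e)$ eventually leaves every block, and $\ell(E)$ is dense in $Z$. Hence the fiber over $0$ is $Z_\infty=\{0\}\times Z$. It misses $D$. Any point $z\notin Z_\infty$ lies in the closure of $(-\infty,q)\times E$ for some $q$. For each $n$, the value $\theta(z)$ then singles out a $\Lambda_n$-orbit $O_n$ with $z$ in the closure of $(-\infty,q)\times O_n$. The diameters of $\ell(O_n)$ tend to $0$, so $\theta(z)$ determines $z$.

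(L4) Choose $q$ larger than the first coordinates of $d_1$ and $d_2$. The points of $D$ close to $Z_\infty$ lie in $(q,\infty)\times E$, and the stabilizer of $d_1$ and $d_2$ is transitive on that set.
\end{proof}

From now on we use only the statement of Proposition \ref{prop_local}. Note that stabilizers of points of $D$ are open, since these points are isolated.

\section{Combinatorics on the tree}\label{sec_tree}

\subsection{Kaleidoscopic trees}
We give a combinatorial version of the construction in \cite{dmw}. Let $T$ be a set of \textbf{nodes}, with a function $c$ that assigns to distinct $v,w\in T$ a \textbf{direction} $c(v,w)\in D$. A finite non-empty $A\subseteq T$ is a \textbf{subtree} if it is the vertex set of a graph-theoretic tree such that, for $v\in A$ and $w,w'\in A\setminus\{v\}$,
\[c(v,w)=c(v,w')\iff w,w'\text{ lie in the same component of }A\setminus\{v\}.\]
The graph is determined by $c$, since $u$ lies strictly between $v$ and $w$ exactly when $c(u,v)\neq c(u,w)$. A non-empty subset of a subtree is a subtree if and only if it is closed under medians.

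\begin{defn}
$(T,c)$ is a \textbf{kaleidoscopic tree} if $T$ is countable and non-empty, every finite subset lies in a subtree, and:
\begin{enumerate}[(K\arabic*)]
\item for all $v\in T$ and $d\in D$ there is $w$ with $c(v,w)=d$;
\item for all distinct $v,w\in T$ and distinct $d,d'\in D$ there is $u$ with $c(u,v)=d$ and $c(u,w)=d'$.
\end{enumerate}
\end{defn}

One is obtained as an increasing union of finite trees, by attaching a leaf for each instance of (K1) that is not yet satisfied and subdividing an edge for each instance of (K2).

Let $x:T\to D$. A subtree $A$ is \textbf{$x$-rooted} with \textbf{root} $r\in A$ if $x(v)=c(v,r)$ for all $v\in A\setminus\{r\}$, and $x(r)\notin c(r,A\setminus\{r\})$. We call $x$ an \textbf{end} if every finite subset of $T$ lies in an $x$-rooted subtree.

\begin{lem}\label{lem_ends}
Let $T$ be a kaleidoscopic tree.
\begin{enumerate}
\item For all $v\in T$ and $d\in D$ there is an end $x$ with $x(v)=d$.
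\item Let $x$ be an end and $A$ a subtree. If $x(r)\notin c(r,A\setminus\{r\})$ for some $r\in A$, then $A$ is $x$-rooted with root $r$. If there is no such $r$, then there is a node $m$ strictly between two adjacent nodes of $A$ such that $A\cup\{m\}$ is $x$-rooted with root $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Start with $B_0=\{v\}$, $r_0=v$ and $d_0=d$. Choose a subtree $B_{n+1}\supseteq B_n$ containing the $n$th node of $T$ and a node $r_{n+1}$ with $c(r_n,r_{n+1})=d_n$. Then choose $d_{n+1}\notin c(r_{n+1},B_{n+1}\setminus\{r_{n+1}\})$. The functions on the sets $B_n$ given by $r_n\mapsto d_n$ and $u\mapsto c(u,r_n)$ extend one another, and their union is an end.

(2) Take an $x$-rooted subtree $B\supseteq A$. On the path from the root of $B$ to $A$, let $m$ be the first node in the convex hull of $A$ in $B$. Then $A\cup\{m\}$ is an $x$-rooted subtree with root $m$, and $x(v)\in c(v,A\setminus\{v\})$ for every $v\in A\setminus\{m\}$. The two cases are $m\in A$ and $m\notin A$.
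\end{proof}

An \textbf{isomorphism} of kaleidoscopic trees is a bijection $g:T\to T'$ together with \textbf{local actions} $g_v\in\Gamma$, for $v\in T$, such that
\[c(gv,gw)=g_v\,c(v,w).\]
Isomorphisms compose by the rule $(gh)_v=g_{hv}h_v$, and they act on ends by $(gx)(gv)=g_vx(v)$. Given ends $x$ and $x'$, a \textbf{partial isomorphism} from $(T,x)$ to $(T',x')$ is an injection $f:A\to T'$ of an $x$-rooted subtree, together with elements $f_v\in\Gamma$, such that
\[c(fv,fw)=f_v\,c(v,w)\quad\text{and}\quad x'(fv)=f_v\,x(v)\qquad(v,w\in A,\ v\neq w).\]
Its image is an $x'$-rooted subtree, so its inverse is again a partial isomorphism.

\begin{lem}\label{lem_extend}
Every partial isomorphism from $(T,x)$ to $(T',x')$ extends to an isomorphism $g:T\to T'$ with $gx=x'$.
\end{lem}

\begin{proof}
By back and forth, it suffices to extend $f$ from $A$ to any $x$-rooted subtree $B\supseteq A$. Add the nodes of $B\setminus A$ one at a time. First add those on paths between nodes of $A$, then those on the path from the root of $A$ to the root of $B$, and then the rest by increasing distance. Every intermediate set is an $x$-rooted subtree. So we may assume that $B=A\cup\{w\}$ and that one of three cases holds. Let $r$ be the root of $A$.

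Suppose $w$ subdivides an edge $v_1v_2$. By (K2), choose $fw$ with $c(fw,fv_i)=c(w,v_i)$ for $i=1,2$, and put $f_w=1$.

Suppose $w$ is a leaf attached at $v$, and $c(v,w)\neq x(v)$. By (K1), choose $fw$ with $c(fv,fw)=f_vc(v,w)$. By transitivity, choose $f_w$ sending $c(w,v)$ to $c(fw,fv)$.

Suppose $w$ is a new root, attached at $r$ in direction $x(r)$. Take an $x'$-rooted subtree containing $fr$ and a node in direction $x'(fr)$ from $fr$, and let $r'$ be its root. By (K2), choose $fw$ with $c(fw,fr)=c(w,r)$ and $c(fw,r')=x(w)$, and put $f_w=1$.

In each case $fw$ is attached to $f(A)$ as $w$ is to $A$, so the condition on $c$ holds. The condition $x'(fw)=f_wx(w)$ follows from Lemma \ref{lem_ends}(2). In the first two cases we apply it to $f(B)$ with root $fr$, and in the third to $\{fr,fw,r'\}$ with root $r'$.
\end{proof}

Any node can be sent to any other by a partial isomorphism with a one-point domain. So all pairs $(T,x)$ are isomorphic. Fix a kaleidoscopic tree $T$ and let $G$ be its automorphism group. It is transitive on ends. We topologize $G$ by the subgroups
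\[G(A,\Gamma_0)=\{g : gv=v\text{ and }g_v\in\Gamma_0\text{ for all }v\in A\},\]
where $A\subseteq T$ is finite and $\Gamma_0$ is an open subgroup of $\Gamma$.

\subsection{The Ramsey theorem}
For closed permutation groups $\Gamma$, the next theorem is proved in \cite{basso_tsankov}.

\begin{thm}\label{thm_ramsey}
The stabilizer $H$ of an end $x$ in $G$ is extremely amenable.
\end{thm}

\begin{proof}
A \textbf{pattern} $P=(A,\Gamma_0)$ is an $x$-rooted subtree $A$ together with an open subgroup $\Gamma_0$ that fixes all directions $c(v,w)$ and $x(v)$ with $v,w\in A$. A \textbf{copy} of $P$ in $(T',x')$ is a partial isomorphism $f$ from $A$ to $(T',x')$, in which each $f_v$ is recorded only as the coset $f_v\Gamma_0$. Let $\Cop(P,T')$ be the set of copies. By Lemma \ref{lem_extend}, $H$ is transitive on $\Cop(P,T)$, and the stabilizer of the identity copy is $H\cap G(A,\Gamma_0)$. These subgroups form a basis at the identity of $H$. By Lemma \ref{lem_kpt}, it suffices to show that $\Cop(P,T)$ is Ramsey for $H$. We use induction on $|A|$. As all pairs $(T',x')$ are isomorphic, the induction hypothesis applies to each of them.

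For $v\in T$ and $d\neq x(v)$, put $T(v,d)=\{w : c(v,w)=d\}$. We say that the nodes of these sets are \textbf{below} $v$. With the restrictions of $c$ and $x$, the set $T(v,d)$ is a kaleidoscopic tree with an end. If $w\in T(v,d)$ and $u\notin T(v,d)$, then $c(w,u)=x(w)$, and $c(u,w)$ does not depend on $w$.

Let $K_v$ consist of the elements of $H$ that fix every node not below $v$, with trivial local action at all such nodes other than $v$. By the previous paragraph, $K_v$ contains the product
\[N_v=\prod_{d\neq x(v)}\Aut(T(v,d),x).\]
Moreover $g\mapsto g_v$ maps $K_v$ onto the stabilizer $\Gamma_{x(v)}$. Indeed, given $\gamma\in\Gamma_{x(v)}$, we may combine arbitrary isomorphisms $(T(v,d),x)\to(T(v,\gamma d),x)$.

Let $r$ be the root of $A$. Let $A_1,\dots,A_m$ be the components of $A\setminus\{r\}$, lying in directions $d_1,\dots,d_m$ from $r$, and put $P_i=(A_i,\Gamma_0)$. A \textbf{copy at $v$} is a copy of $P$ with $fr=v$. It consists of a \textbf{frame}, meaning a coset $f_r\Gamma_0$ with $f_rx(r)=x(v)$, and an arbitrary copy of $P_i$ in $T(v,f_rd_i)$ for each $i$.

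\begin{claim}\label{claim_node}
For every coloring $\chi:\Cop(P,T)\to[k]$ and every $v$, the closure of $K_v\chi$ contains a coloring that is constant on the copies at $v$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim_node}]
Fix a frame. The copies at $v$ with this frame form a product $S_1\times\dots\times S_m$. For each $i$, one factor of $N_v$ acts on $S_i$ alone, and by induction $S_i$ is Ramsey for that factor. Given a coloring $\chi'$ and a finite $Y\subseteq\prod_{j\neq i}S_j$, apply this to the coloring $s\mapsto(\chi'(s,y))_{y\in Y}$ of $S_i$. By compactness, the closure of $N_v\chi'$ contains a coloring whose restriction to the product does not depend on the $i$th coordinate.

The colorings with this property form a closed $N_v$-invariant set, which we have shown meets every orbit closure. Hence it contains every minimal $N_v$-invariant closed set. This holds for all frames and all $i$. So the closure of $N_v\chi$ contains a coloring whose value on a copy at $v$ depends only on the frame.

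The group $\Gamma_{x(v)}$ is open in $\Gamma$ and so is extremely amenable. It acts transitively on the frames with open stabilizers, so by Lemma \ref{lem_kpt} the set of frames is Ramsey. Since $K_v$ maps onto $\Gamma_{x(v)}$, the claim follows by compactness.
\end{proof}

Now fix $\chi$. List any finite set of nodes as $v_1,\dots,v_n$, in such a way that no node is below a later one. Apply the claim at $v_1,\dots,v_n$ in turn. For $i<j$ the group $K_{v_j}$ fixes $v_i$, so constancy on the copies at $v_i$ is never lost. By compactness, the closure of $H\chi$ contains a coloring of the form
\[\chi'(f)=\psi(fr),\qquad \psi:T\to[k].\]

There are a color $i$ and a set $T(v,d)$ such that every set $T(v',d')\subseteq T(v,d)$ contains a node with $\psi$-color $i$. Otherwise, by shrinking $k$ times, we would find such a set with no color at all. Given finitely many copies, take an $x$-rooted subtree $B$ containing their images. Define a partial isomorphism $h$ on $B$ from the root downwards. Send the root to a node of color $i$ in $T(v,d)$. Once $hu$ is chosen, pick $h_u$ with $h_ux(u)=x(hu)$, and send each child $w$ of $u$ to a node of color $i$ in $T(hu,h_uc(u,w))$. By Lemma \ref{lem_extend}, $h$ extends to an element of $H$. It moves all the given copies to copies of $\chi'$-color $i$. So the closure of $H\chi'$ contains a constant coloring, and therefore so does the closure of $H\chi$.
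\end{proof}

\section{The flow $X_Z$}\label{sec_flow}

Let $\Theta$ be the finite set consisting of the $\Gamma$-orbits on $D^3$ and an extra symbol $*$. For an end $x$ and distinct nodes $v,w$ we define $\tau_{vw}(x)\in\Theta$. If there is a node $m$ for which $c(m,v)$, $c(m,w)$ and $x(m)$ are distinct, let $\tau_{vw}(x)$ be the orbit of this triple. Otherwise put $\tau_{vw}(x)=*$.

This value can be read off in any $x$-rooted subtree that contains $v$ and $w$. Let $r$ be its root. If the median of $v,w,r$ is $v$ or $w$, then $\tau_{vw}(x)=*$. Otherwise that median is the unique node $m$ as above.

Identify each end $x$ with the point
\[\big((x(v))_{v\in T},\ (\tau_{vw}(x))_{v\neq w}\big)\in\Dh^{\,T}\times\Theta^{\{(v,w)\,:\,v\neq w\}},\]
and let $X_Z$ be the closure of the set of ends, with a product metric. We write $z(v)$ and $\tau_{vw}(z)$ for the coordinates of $z\in X_Z$. The group $G$ acts on the product by
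\[(gz)(gv)=g_vz(v),\qquad \tau_{gv,gw}(gz)=\tau_{vw}(z).\]
This extends the action on ends. For every $\eps>0$ there are a subtree $A$ and $\eta>0$ such that
\begin{equation}\label{eq_small}
gv=v\text{ and }\|g_v\|<\eta\text{ for all }v\in A\implies\|g\|<\eps .
\end{equation}
In particular, $X_Z$ is a $G$-flow.

For $v\in T$ and $d\in D$, let $[v,d]=\{z\in X_Z : z(v)=d\}$. This set is clopen, and it is non-empty by Lemma \ref{lem_ends}(1). For distinct $v,w$ we have
\begin{equation}\label{eq_cover}
X_Z=[v,c(v,w)]\cup[w,c(w,v)],
\end{equation}
because the right side is closed and contains every end.

\begin{lem}\label{lem_proximal}
The space $X_Z$ is infinite, and the action of $G$ on it is extremely proximal.
\end{lem}

\begin{proof}
For fixed $v$ the sets $[v,d]$ are disjoint, so $X_Z$ is infinite. By Lemma \ref{lem_extend}, $G$ permutes all the sets $[v,d]$ transitively.

Every non-empty open set $U$ contains one of them. Indeed, take an end $x\in U$. There is an $x$-rooted subtree $B$, with root $r$, such that $U$ contains all points that agree with $x$ in the coordinates indexed by $B$. If an end $x'$ has $x'(r)=x(r)$, then by Lemma \ref{lem_ends}(2) the subtree $B$ is $x'$-rooted with root $r$. So $x'$ agrees with $x$ in these coordinates. As the ends are dense, $[r,x(r)]\subseteq U$.

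A proper closed set therefore misses some $[v,d]$. By (K1) and \eqref{eq_cover}, it is contained in a set $[w,d']$. This set can be moved into any non-empty open set.
\end{proof}

\begin{lem}\label{lem_effros}
The orbit of ends satisfies condition \textup{(E)} of Lemma \ref{lem_criterion}.
\end{lem}

\begin{proof}
Given $\eps$, choose $A$ and $\eta$ as in \eqref{eq_small}. Since the points of $D$ are isolated, we may shrink $\eta$ so that every $\gamma$ with $\|\gamma\|<\eta$ fixes $c(v,w)$ for all distinct $v,w\in A$. Let $x,x'$ be ends. If they are close enough, then $\tau_{vw}(x)=\tau_{vw}(x')$ for all distinct $v,w\in A$. By (L2) we may also assume that, for each $v\in A$, some $\gamma$ with $\|\gamma\|<\eta$ sends $x(v)$ to $x'(v)$.

Suppose first that $A$ is $x$-rooted with root $r$. Take $\gamma$ with $\|\gamma\|<\eta$ and $\gamma x(r)=x'(r)$. It fixes $c(r,A\setminus\{r\})$ pointwise, so $x'(r)$ is not in this set. Hence $A$ is $x'$-rooted with root $r$. The identity on $A$, with local action $\gamma$ at $r$ and $1$ elsewhere, is a partial isomorphism from $(T,x)$ to $(T,x')$.

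Otherwise, by Lemma \ref{lem_ends}(2), $A\cup\{m\}$ is $x$-rooted with root $m$, for some $m$ between adjacent nodes $v,w\in A$. Since $\tau_{vw}(x')=\tau_{vw}(x)$, there are a node $m'$ between $v$ and $w$ and $\gamma\in\Gamma$ with
\[\gamma\big(c(m,v),c(m,w),x(m)\big)=\big(c(m',v),c(m',w),x'(m')\big).\]
Then $A\cup\{m'\}$ is $x'$-rooted with root $m'$. The identity on $A$ with trivial local actions, together with $m\mapsto m'$ with local action $\gamma$, is a partial isomorphism.

In both cases Lemma \ref{lem_extend} gives $g\in G$ with $gx=x'$, and $\|g\|<\eps$ by \eqref{eq_small}.
\end{proof}

\begin{thm}\label{thm_XZ}
Let $Z$ be a non-empty compact metrizable space. Then $X_Z$ is the universal minimal flow of a Polish group, and this flow is extremely proximal. The sets
\[X_v=\{z\in X_Z : z(v)\in Z_\infty\},\qquad v\in T,\]
form a null sequence of disjoint closed nowhere dense sets. Each of them is homeomorphic to $Z$ and is an intersection of clopen sets. Every point outside them is a one-point component.
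\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{lem_criterion}, by Theorem \ref{thm_ramsey} and Lemmas \ref{lem_proximal} and \ref{lem_effros}.

Let $z\in X_v$. Since $z(v)\notin D$, \eqref{eq_cover} gives $z(w)=c(w,v)$ for all $w\neq v$. In particular the sets $X_v$ are disjoint.

Next we show that $\tau_{uw}$ is constant on $X_v$. Take a subtree $B$ containing $u,w,v$. If $x$ is an end close to $X_v$, then $x(v)$ is close to $Z_\infty$, so $B$ is $x$-rooted with root $v$. Thus $\tau_{uw}(x)$ is read off at the median of $u,w,v$. It can depend on $x$ only if $v$ lies strictly between $u$ and $w$. In that case it is the orbit of $(c(v,u),c(v,w),x(v))$, which is independent of $x$ by (L4).

So the points of $X_v$ differ only in the coordinate $v$. Hence the sets $X_v$ form a null sequence, and $z\mapsto z(v)$ is injective on $X_v$. The image of $X_Z$ in this coordinate is closed and contains $D$, so it is $\Dh$. Therefore $X_v$ is homeomorphic to $Z_\infty$. It is nowhere dense because it contains no end.

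Finally, apply the map $\theta$ from (L3) to each coordinate $z(v)$, and keep the coordinates $\tau_{vw}$. This maps $X_Z$ continuously to a zero-dimensional compact space. The fibers are the sets $X_v$ and the points outside them. So each fiber is an intersection of clopen sets.
\end{proof}

\section{Main theorems}\label{sec_main}

Call an infinite compact metric space $X$ \textbf{self-embedding} if it has a one-point component and satisfies condition (3) of Theorem \ref{thm_exact}. We will show that every such space is homeomorphic to some $X_Z$. This part of the argument is purely topological.

\subsection{Self-embedding spaces}

\begin{lem}\label{lem_prox_self}
Let $X$ be an infinite compact metric space with a one-point component. If the action of $\Homeo(X)$ is extremely proximal, then $X$ is self-embedding. In particular, $X_Z$ is self-embedding.
\end{lem}

\begin{proof}
By minimality, $X$ has no isolated points and its one-point components are dense. So every non-empty open set contains two disjoint non-empty clopen sets. Split $X$ into two non-empty clopen sets and move one of them into each.
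\end{proof}

The next lemma uses a familiar shifting argument; compare \cite{terada}.

\begin{lem}\label{lem_hhom}
A self-embedding space $X$ has no isolated points, has a dense set of one-point components, and is homeomorphic to each of its non-empty clopen subsets.
\end{lem}

\begin{proof}
The first two statements are immediate. Let $U\subseteq X$ be clopen. Choose disjoint clopen copies $U_1,U_2,\dots$ of $U$ converging to a point outside them. Sending each $U_n$ onto $U_{n+1}$ and fixing all other points gives a homeomorphism $X\to X\setminus U_1$. Hence $X\cong X\sqcup U$. Every non-empty clopen set is the disjoint union of a copy of $X$ and a clopen subset of $X$, so it is homeomorphic to $X$.
\end{proof}

\subsection{Cores}

\begin{defn}
A \textbf{core} of a compact metric space is a non-empty closed nowhere dense set, given together with a partition of its complement into a null sequence of non-empty clopen sets, called \textbf{pieces}. It is an \textbf{$\eps$-core} if all pieces have diameter less than $\eps$.
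\end{defn}

Every neighborhood of a point of the core contains infinitely many pieces, and the distances from the pieces to the core tend to $0$. The matching in the next proof goes back to Knaster and Reichbach \cite{knaster_reichbach}.

\begin{lem}\label{lem_unique}
Let $X$ and $X'$ be compact metric spaces, each homeomorphic to all of its non-empty clopen subsets. Suppose that for every $\eps>0$ some $\eps$-core of $X$ is homeomorphic to some $\eps$-core of $X'$. Then $X\cong X'$.
\end{lem}

\begin{proof}
Let $W\subseteq X$ and $W'\subseteq X'$ be non-empty and clopen, and let $\eps>0$. By the hypotheses and uniform continuity, $W$ and $W'$ have $\eps$-cores $N$ and $N'$ with a homeomorphism $\varphi:N\to N'$. Match their pieces by back and forth. At an odd step $j$, take the first unmatched piece $V$ of $W$ and a point $p\in N$ nearest to it. Match $V$ with an unmatched piece of $W'$ contained in the $1/j$-neighborhood of $\varphi(p)$. At even steps exchange the roles of the two sides.

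Let $R$ be the union of the graph of $\varphi$ and the \textbf{boxes} $V\times V'$, over all matched pairs. Every accumulation point of a sequence of distinct boxes lies on the graph of $\varphi$. So $R$ is closed, and it projects onto $W$ and onto $W'$.

Now start with the single box $R_0=X\times X'$. Obtain $R_n$ from $R_{n-1}$ by replacing each box $W\times W'$ with a set $R$ as above, for $\eps=1/n$. The boxes of $R_{n-1}$ are relatively clopen in $R_{n-1}$, so by induction $R_n$ is closed. It projects onto $X$ and onto $X'$, and the fibers of both projections have diameter less than $1/n$. By compactness, $\bigcap_nR_n$ is the graph of a homeomorphism.
\end{proof}

\begin{lem}\label{lem_core_X}
For every self-embedding space $X$ there is a non-empty compact metrizable space $Z$ such that, for all $\eps>0$ and $n\ge1$, the space $X$ has an $\eps$-core homeomorphic to $Z\times[n]$.
\end{lem}

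\begin{proof}
Fix a one-point component $p$, and a dense sequence $x_1,x_2,\dots$ of one-point components different from $p$. Fix $k\geq1$ and go through the points $x_i$ in order. Whenever $x_i$ is not yet covered, cover it by a clopen set of diameter less than $1/(ki)$ that misses $p$ and all sets chosen earlier. The uncovered points form a $1/k$-core $N_k$.

Let $(k_j)$ be a sequence in which every positive integer occurs infinitely often. Let $Z$ be the one-point compactification of $\bigsqcup_jN_{k_j}$. Note that $Z\sqcup N_k\cong Z$ for every $k$.

Write $X\setminus\{p\}$ as a disjoint union of non-empty clopen sets $C_j$ converging to $p$. By Lemma \ref{lem_hhom}, $C_j$ has a core homeomorphic to $N_{k_j}$. The union of these cores with $\{p\}$ is a core of $X$ homeomorphic to $Z$. By Lemma \ref{lem_hhom} again, every non-empty clopen subset of $X$ has such a core.

Given $\eps$ and $n$, choose $k>1/\eps$. In each of $n$ pieces of $N_k$, take a core homeomorphic to $Z$. Their union with $N_k$ is an $\eps$-core of $X$ homeomorphic to $N_k\sqcup(Z\times[n])\cong Z\times[n]$.
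\end{proof}

\begin{lem}\label{lem_core_XZ}
For every $\eps>0$ there is $n\ge1$ such that $X_Z$ has an $\eps$-core homeomorphic to $Z\times[n]$.
\end{lem}

\begin{proof}
Let $A\subseteq T$ be a finite non-empty set containing every $v$ for which $X_v$ has diameter at least $\eps$. By Theorem \ref{thm_XZ}, the set $N=\bigcup_{v\in A}X_v$ is nowhere dense and homeomorphic to $Z\times A$. It is also the intersection of clopen sets $X_Z=O_0\supseteq O_1\supseteq\cdots$.

Let $\delta_j$ be the largest diameter of a set $X_w$ with $w\notin A$ that meets $O_j$, or $0$ if there is none. Then $\delta_j<\eps$. Also $\delta_j\to0$, because the sets $X_w$ form a null sequence and each of them eventually misses $O_j$. Every component in $O_j\setminus O_{j+1}$ has diameter at most $\delta_j$. So this clopen set splits into finitely many clopen sets of diameter less than $\min(\eps,\delta_j+2^{-j})$. These are the required pieces.
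\end{proof}

\subsection{Proofs of Theorems \ref{thm_stable} and \ref{thm_exact}}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
The implication (1)$\implies$(2) is clear, and (2)$\implies$(3) is Lemma \ref{lem_prox_self}. Assume (3), and take $Z$ from Lemma \ref{lem_core_X}. By Lemmas \ref{lem_prox_self} and \ref{lem_hhom}, each of $X$ and $X_Z$ is homeomorphic to all of its non-empty clopen subsets. By Lemmas \ref{lem_core_X} and \ref{lem_core_XZ}, they have homeomorphic $\eps$-cores for every $\eps$. So $X\cong X_Z$ by Lemma \ref{lem_unique}, and (1) follows from Theorem \ref{thm_XZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stable}]
Put $X'=X\times2^\N$. If $X'$ is a universal minimal flow, then $\Homeo(X')$ acts minimally.

Conversely, assume that the action is minimal. The space $X'$ is infinite and has a one-point component, so its one-point components are dense. Hence every non-empty open set contains a non-empty set $W=A\times B$ with $A\subseteq X$ and $B\subseteq2^\N$ clopen. By minimality, finitely many translates of $W$, say $n$, cover $X'$. So $X'$ is homeomorphic to a clopen subset of $W\times[n]$. Since $B\times[n]\cong B$, we have $W\times[n]\cong W$. Thus $X'$ satisfies condition (3) of Theorem \ref{thm_exact}, and it is a universal minimal flow.

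For the last statement, if a group acts minimally on $X$, then its product with $\Homeo(2^\N)$ acts minimally on $X'$.
\end{proof}

\section{Application to connected components}\label{sec_components}

\begin{proof}[Proof of Theorem \ref{thm_components}]
Apply Theorem \ref{thm_XZ} with $Z=Y$. Each $X_v$ is connected and is an intersection of clopen sets, so it is a component of $X_Y$. All other components are points. If $Y$ has more than one point, then no homeomorphism of $X_Y$ sends an end into a set $X_v$.
\end{proof}

The copies of $Y$ form a meager subset of $X_Y$. We finish by showing that this is unavoidable, unless $Y$ is itself a universal minimal flow.

We use the structure theorem of \cite{bmt,mnt}. It says that if $G$ is Polish and $\mathcal{M}(G)$ is metrizable, then $\mathcal{M}(G)$ is the completion of $G/H$ in the right uniformity, for a closed extremely amenable subgroup $H$, and the orbit $G/H$ is comeager. In particular:
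\begin{enumerate}
\item[($\dagger$)] for every neighborhood $U$ of the identity, any two sufficiently close points of the comeager orbit are related by an element of $U$.
\end{enumerate}

\begin{prop}\label{prop_generic}
Let $G$ be Polish, and suppose that $X=\mathcal{M}(G)$ is metrizable. Let $C$ be a component that meets the comeager orbit, and let $G_C$ be its setwise stabilizer. Then $C=\mathcal{M}(G_C)$.
\end{prop}

\begin{proof}
Let $O$ be the comeager orbit, take $x\in O\cap C$, and let $H$ be its stabilizer. The map from $X$ to its space of components is a factor map between minimal flows. So it sends non-empty open sets to sets with non-empty interior, and preimages of meager sets are meager. By the Kuratowski--Ulam theorem for such maps \cite[Appendix A]{melleray_tsankov}, $O$ is dense in comeagerly many components. By invariance, it is dense in $C$.

An element of $G$ that sends one point of $C$ into $C$ lies in $G_C$. Hence $O\cap C=G_Cx$, and ($\dagger$) holds for this orbit with elements of $G_C$. As in Lemma \ref{lem_criterion}, it follows that $C$ maps equivariantly into every $G_C$-flow.

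It remains to see that $C$ is minimal. Let $M\subseteq C$ be a minimal $G_C$-flow, and let $z\in M$ be fixed by $H$. By ($\dagger$) there is a continuous $G$-equivariant map $\sigma:X\to X$ with $\sigma x=z$. Every such self-map of a universal minimal flow is a homeomorphism \cite{auslander}. So $C=\sigma(C)=\overline{G_Cz}=M$.
\end{proof}

\begin{exm}
Theorem \ref{thm_stable} fails for spaces without a one-point component. Let $W$ be the Wa\.zewski dendrite with branch points of order three. Its homeomorphism group acts minimally (see \cite{basso_tsankov}), so the same holds for $W\times2^\N$. Suppose that $W\times2^\N$ were the universal minimal flow of a Polish group. By Proposition \ref{prop_generic}, so would be $W$.

Take a branch point $b$ and one point in each of the three components of $W\setminus\{b\}$. A homeomorphism close to the identity keeps each of these points in its component. It therefore fixes their median $b$ and preserves each of the three components. But a dense orbit has points arbitrarily close to $b$ in different components. This contradicts ($\dagger$).
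\end{exm}

\end{document}
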